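\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\TeV}{\mathrm{TeV}}
\newcommand{\keV}{\mathrm{keV}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\MP}{M_{\mathrm{P}}}
\newcommand{\stau}{\widetilde{\tau}_1}
\newcommand{\mgr}{m_{\widetilde{G}}}
\newcommand{\Li}{{}^6\mathrm{Li}}
\newcommand{\He}{{}^4\mathrm{He}}
\newcommand{\TR}{T_{\mathrm{R}}}
\newcommand{\Otp}{\Omega_{\widetilde{G}}^{\mathrm{TP}}}

\begin{document}

\title{CBBN in the CMSSM beyond the Typical Stau Abundance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{%
Catalyzed big bang nucleosynthesis (CBBN) of $\Li$ limits the reheating temperature $\TR$ in gravitino dark matter scenarios with a long-lived stau. The known general limit in the constrained minimal supersymmetric Standard Model (CMSSM) grows with the gravitino mass. It also presupposes a typical stau abundance, which large stau--Higgs couplings can invalidate. We derive a closed-form lower limit on the catalyzed $\Li$ abundance and, from vacuum metastability, a tree-level lower limit on the stau abundance. Above the heavy Higgs funnel and without strong coannihilation, they give $\TR\le1.5\times10^8\ \GeV$ for every gravitino mass, with no assumed value of the stau abundance. For the typical abundance we sharpen the known limit to one that never exceeds $6.2\times10^7\ \GeV$.}

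\maketitle

\section{Introduction}

The light element abundances are sensitive to any negatively charged relic that survives the first hours of the Universe. A standard example is the lighter stau $\stau$, when it is the next-to-lightest supersymmetric particle (NLSP) and can decay only into a stable gravitino $\widetilde G$. This happens in a large part of the CMSSM, where the soft terms are fixed by universal parameters $m_{1/2}$, $m_0$, and $A_0$ at $M_{\rm GUT}=2\times10^{16}\ \GeV$. We write $m$ for the stau mass, $\tau$ for its lifetime, and $Y=n/s$ for its yield before decay. The negative staus have the yield $Y_-=Y/2$.

Pospelov~\cite{Pospelov} observed that bound states with helium open the reaction
\begin{align}
(\He\,\stau^-)+\mathrm{D}\to\Li+\stau^- ,
\label{eq:reaction}
\end{align}
which overproduces $\Li$ unless $\tau$ or $Y$ is small. A short lifetime requires heavy superpartners, and these make thermal gravitino production efficient. Assuming the typical yield~\cite{Asaka}
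\begin{align}
Y\ge7\times10^{-14}\,(m/100\ \GeV),
\label{eq:typical}
\end{align}
Pradler and Steffen~\cite{PSlimit} obtained in this way
\begin{align}
\TR\le4.9\times10^7\ \GeV\,\Big(\frac{\mgr}{10\ \GeV}\Big)^{1/5}.
\label{eq:old}
\end{align}
They confirmed this limit on two CMSSM planes, where they found $\TR\lesssim10^7\ \GeV$~\cite{PSscan}. Bailly et al.~\cite{Bailly} found a few times $10^7\ \GeV$ on other selected planes.

As a general statement, (\ref{eq:old}) has two gaps. First, it grows without bound with the masses, as does Steffen's model-independent limit $\TR\propto(\tau m)^{1/2}$~\cite{Steffen}. The maximum over $\mgr$, with NLSP decays included, has been studied for given spectra or NLSP masses~\cite{Choi,Olechowski}.

Second, (\ref{eq:typical}) can fail even in the CMSSM. Large stau--Higgs couplings and the heavy Higgs resonance can each reduce $Y$ by orders of magnitude~\cite{Ratz,PSrelic}, and (\ref{eq:old}) then does not apply. Numerical studies show that vacuum stability restricts the first mechanism~\cite{Ratz,Endo,Hisano,Survey}. In scans of the phenomenological MSSM, Heisig found $\TR\gtrsim10^9\ \GeV$ only near the resonance~\cite{Heisig}. We know of no analogue of (\ref{eq:old}) for these small yields.

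In this work we derive such a limit,
\begin{align}
\TR\le1.5\times10^8\ \GeV\qquad\text{for all }\mgr .
\label{eq:main}
\end{align}
It is a leading-order result for a sufficiently long-lived electroweak vacuum. It holds above the heavy Higgs funnel and without strong coannihilation, as specified in Sec.~\ref{sec:yield}. If (\ref{eq:typical}) is assumed instead, we obtain
\begin{align}
\TR&\le4.6\times10^7\,\GeV\Big(\frac{\mgr}{10\,\GeV}\Big)^{\frac15}
\Big[1-\Big(\frac{\mgr}{365\,\GeV}\Big)^{\frac75}\Big]\nonumber\\
&\le6.2\times10^7\ \GeV .
\label{eq:maintypical}
\end{align}
The derivation is analytic and involves no parameter scan. Of the CMSSM boundary conditions it uses only gaugino mass unification. As in~\cite{PSlimit,PSscan}, we assume conserved R-parity and a standard thermal history in which the staus were once in equilibrium.

\section{Gravitino Dark Matter with Unified Gaugino Masses}
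\label{sec:gravitino}

Neglecting the tau mass, the stau lifetime is
\begin{align}
\tau=\frac{\Theta\,x^2}{m^3(1-x^2)^4},\qquad x=\frac{\mgr}{m},
\label{eq:lifetime}
\end{align}
where $\Theta=48\pi\MP^2=5.72\times10^{14}\ \s\,\GeV^3$ for $\MP=2.4\times10^{18}\ \GeV$. Thermal production is governed by $\mgr/m^2$, and (\ref{eq:lifetime}) gives
\begin{align*}
(\mgr/m^2)^3=(\tau/\Theta)\,x(1-x^2)^4 .
\end{align*}
The function $x(1-x^2)^4$ has its maximum $(16/27)^3$ at $x=1/3$. Hence
\begin{align}
\frac{\mgr}{m^2}\le\min\left\{\Big(\frac{\tau m}{\Theta}\Big)^{1/2},\
\frac{16}{27}\Big(\frac{\tau}{\Theta}\Big)^{1/3}\right\}.
\label{eq:kin}
\end{align}
The first entry follows by dropping the phase-space factor, as in~\cite{PSlimit,Steffen}. The second keeps that factor and is independent of both masses.

The thermally produced gravitino density is~\cite{Bolz,PSrate}
\begin{align}
\Otp h^2=\frac{\mgr\TR}{10^{12}\,\GeV^2}\sum_{i=1}^3\omega_ig_i^2
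\Big(1+\frac{M_i^2}{3\mgr^2}\Big)\ln\frac{k_i}{g_i},
\label{eq:TP}
\end{align}
with $\omega_i=(0.018,0.044,0.117)$ and $k_i=(1.266,1.312,1.271)$. The couplings $g_i=(g',g,g_s)$ and the gaugino masses $M_i$ are evaluated at $\TR$, which is defined as in~\cite{PSrate}. We use one-loop running,
\begin{align}
\alpha_i^{-1}(Q)=25+\frac{b_i}{2\pi}\ln\frac{M_{\rm GUT}}{Q},\quad
M_i=25\,\alpha_i\,m_{1/2},
\label{eq:running}
\end{align}
with $b_i=(33/5,1,-3)$ and $4\pi\alpha_i=(5g'^2/3,g^2,g_s^2)$. The sum in (\ref{eq:TP}) then has the form $d+c\,m_{1/2}^2/3\mgr^2$, with the coefficients in Table~\ref{tab:K}.

A stau NLSP is lighter than every neutralino. The smallest eigenvalue of the squared neutralino mass matrix is at most its bino diagonal entry, so $m^2\le M_1^2+m_Z^2\sin^2\theta_W$. With $M_1$ evaluated at $Q=m$, this gives for $0.4\ \TeV\le m\le9\ \TeV$
\begin{align}
m^2\le0.21\,m_{1/2}^2 ,
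\label{eq:ratio}
\end{align}
which is the relation found by a scan in~\cite{PSlimit}.%
\footnote{Above $9\ \TeV$ the coefficient grows logarithmically. This does not affect our limits, since $\mgr/m^2<1/m$ falls much faster.}

We require a total gravitino density $\Omega_{\widetilde G}h^2\le0.124$, the $3\sigma$ upper value for dark matter~\cite{Planck}. Each stau decay yields one gravitino. With $\rho_c/(s_0h^2)=3.6\times10^{-9}\ \GeV$, these decays use up the fraction
\begin{align}
f=\frac{\mgr Y}{4.5\times10^{-10}\ \GeV}
\label{eq:f}
\end{align}
of the allowed density. Dropping $d$ and inserting (\ref{eq:ratio}), we find
\begin{align}
\TR\le K\,(1-f)\,\frac{\mgr}{m^2},\qquad K=\frac{7.81\times10^{10}\,\GeV^2}{c}.
\label{eq:master}
\end{align}
Both $\Otp$ and $K$ increase with $\TR$. A limit from (\ref{eq:master}) is therefore valid whenever $K$ is evaluated at or above that limit.

\begin{table}
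\caption{Coefficients of thermal gravitino production.}
\label{tab:K}
\centering
\begin{tabular}{cccc}
\hline
$\TR$ [GeV] & $c$ & $d$ & $K$ [$\GeV^2$]\\
\hline
$6.2\times10^7$ & 0.0953 & 0.049 & $8.2\times10^{11}$\\
$2\times10^8$ & 0.0910 & 0.050 & $8.6\times10^{11}$\\
$2\times10^9$ & 0.0831 & 0.051 & $9.4\times10^{11}$\\
\hline
\end{tabular}
\end{table}

For $\tau<1\ \s$, (\ref{eq:kin}) and (\ref{eq:master}) already give $\TR<10^7\ \GeV$. We may thus take $\tau\ge1\ \s$. The stau is then stable on detector scales, and ATLAS~\cite{ATLAS} requires%
\footnote{This limit refers to a mostly right-handed stau, for which Drell--Yan production is close to its minimum~\cite{HK}. Since the later search~\cite{CMS} is more sensitive, we use it for all mixing angles.}
\begin{align}
m\ge430\ \GeV .
\label{eq:LHC}
\end{align}

\section{Lower Limit on the Stau Abundance}
\label{sec:yield}

Freeze-out is described by~\cite{GG}
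\begin{align*}
dY/dT=\lambda\,\langle\sigma_{\rm eff}v\rangle\,(Y^2-Y_{\rm eq}^2),
\end{align*}
where $\lambda=(8\pi^2/45)^{1/2}g_*^{1/2}\MP\le3.4\times10^{19}\ \GeV$. We divide by $Y^2$, drop $Y_{\rm eq}^2$, and integrate downward from $T_1=m/27$. Since $Y(T_1)\ge Y_{\rm eq}(T_1)\ge7.1\times10^{-13}$, the final yield obeys
\begin{align}
\frac1Y&\le1.4\times10^{12}+1.26\times10^{18}\,a\,\frac{\GeV}{m},
\label{eq:Ymin}\\
a&\equiv\frac{m^2}{T_1}\int_0^{T_1}dT\,\langle\sigma_{\rm eff}v\rangle .\nonumber
\end{align}
The typical yield (\ref{eq:typical}) corresponds to $a\simeq10^{-3}$. We now determine how much larger $a$ can be.

The stau mass matrix has diagonal entries $m_L^2$ and $m_R^2$ and off-diagonal entry $-Xv$. Here $v=174\ \GeV$, and $X\simeq m_\tau|\mu|\tan\beta_{\rm eff}/v$ is the trilinear coupling to the light Higgs doublet. The parameter $\tan\beta_{\rm eff}$ includes the threshold correction to the tau Yukawa coupling $y_\tau$. We write $\stau=\cos\theta\,\widetilde\tau_L+\sin\theta\,\widetilde\tau_R$, denote the heavier stau mass by $m_2$, and set $M^2=m_L^2+m_R^2=m^2+m_2^2$.

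We make three assumptions.

(i) The electroweak vacuum is sufficiently long-lived, with $\tan\beta_{\rm eff}\le70$ and $y_b\le1$. Kitahara and Yoshinaga~\cite{KY} find that this requires
\begin{align}
|\mu|\tan\beta_{\rm eff}<56.9\sqrt{m_Lm_R}+57.1\,(m_L+1.03\,m_R).
\label{eq:KY}
\end{align}
We have omitted further terms of their fit, whose sum is negative here. The fit was made at $\tan\beta_{\rm eff}=70$, and the condition tightens at smaller values. It is accurate to $1\%$ for $m_{L,R}\le2\ \TeV$, and we assume its scale-invariant part (\ref{eq:KY}) at larger masses too.

(ii) The heavy Higgs bosons lie above the funnel,
\begin{align}
m_H^2\ge5m^2+m\,|A_\tau\sin2\theta| .
\label{eq:funnel}
\end{align}

(iii) No coannihilation channel has $m^2\langle\sigma v\rangle>0.1$. The usual partners in the CMSSM are the bino and the right-handed selectron and smuon. Their channels involve the hypercharge coupling and lie far below this value. A nearly degenerate stop is not covered.

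Using $\sqrt{m_Lm_R}\le M/\sqrt2$ and $m_L+1.03\,m_R\le1.436\,M$ in (\ref{eq:KY}), we get $X\le1.25\,M$, so that
\begin{align}
\Lambda\equiv X^2/M^2\le1.6 .
\end{align}
To control the mixing, note that $\sin2\theta=2Xv/(m_2^2-m^2)$, and define
\begin{align*}
w=\frac{Xv\sin2\theta}{m^2}=\sin^22\theta\,\frac{m_2^2-m^2}{2m^2}.
\end{align*}
The second form gives $M^2\sin^22\theta\le2(1+w)m^2$. Squaring the first form and using (\ref{eq:LHC}) then gives
\begin{align*}
w^2\le2\Lambda(1+w)\,v^2/m^2\le0.524\,(1+w).
\end{align*}
Thus $w\le1.04$, and the $h\stau\stau^*$ coupling $g_h=X\sin2\theta/\sqrt2$ satisfies
\begin{align}
g_h^2/m^2\le\Lambda(1+w)\le3.27 .
\label{eq:gh}
\end{align}

We evaluate the annihilation at tree level and at threshold. Final-state masses are neglected, and longitudinal gauge bosons are replaced by Goldstone bosons $G^0,G^\pm$. Each channel has $\sigma v=\Sigma/32\pi m^2$, where $\Sigma$ is the squared amplitude summed over final states, with a factor $1/2$ for identical particles. Since $\sigma_{\rm eff}=(\sigma_{+-}+\sigma_{--})/2$, we have $a=\Sigma_{\rm tot}/64\pi$. There are four groups of channels.

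\emph{Higgs and Goldstone pairs.} The couplings of $\stau$ to $\widetilde\tau_2h$, $\widetilde\tau_2G^0$, and $\widetilde\nu G^\pm$ have magnitudes $X|\cos2\theta|/\sqrt2$, $X/\sqrt2$, and $X\sin\theta$. Slepton exchange gives
\begin{align*}
\mathcal M_{hh}&=\frac{X^2\sin^22\theta}{2m^2}+\frac{X^2\cos^22\theta}{M^2}=\Lambda(1+w),\\
\mathcal M_{G^0G^0}&=\Lambda,\qquad
\mathcal M_{G^+G^-}=\frac{X^2\sin^2\theta}{m^2+m_L^2}\le\Lambda .
\end{align*}
The last step uses $m_L^2=m^2\cos^2\theta+m_2^2\sin^2\theta$. Contact terms add at most $(g^2+g'^2)/4=0.14$ to each amplitude. Exchange of $h$ in the $s$ channel adds at most $3g_hm_h^2/(4\sqrt2\,vm^2)\le0.21$ for $hh$, and one third of this for the others. The three amplitudes are thus below $3.7$, $1.9$, and $1.9$, and $\Sigma\le12.3$.

\emph{Top pairs.} Exchange of $h$ gives $\Sigma=3y_t^2g_h^2/4m^2\le2.5$.

\emph{Heavy Higgs exchange.} The $H\stau\stau^*$ coupling is $y_\tau A_\tau\sin2\theta/\sqrt2$. For $b\bar b$ and $\tau^+\tau^-$ this gives
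\begin{align*}
\Sigma\le2y_\tau^2(3y_b^2+y_\tau^2)\,\frac{m^2A_\tau^2\sin^22\theta}{(m_H^2-E_{\rm cm}^2)^2}\le3.6 .
\end{align*}
We have used $y_\tau\le0.715$ and (\ref{eq:funnel}), which covers the thermally populated range $E_{\rm cm}^2\le5m^2$. Final states containing heavy Higgs bosons are closed.

\emph{Gauge channels.} Transverse vector pairs are produced through the contact term and $h$ exchange, in two polarization states. The amplitude is at most $0.27$ for $W^+W^-$, and the matrix of amplitudes for neutral pairs has norm at most $0.35$. These contribute at most $2(0.27)^2+(0.35)^2=0.27$. Gaugino exchange contributes at most $(g^2+g'^2)^2/2=0.15$ for $\tau^-\tau^-$ and $g'^4/2=0.01$ for $\tau^+\tau^-$. Altogether $\Sigma<0.5$. Vector exchange in the $s$ channel and higgsino exchange vanish at threshold in this approximation.

The four groups sum to $\Sigma_{\rm tot}\le18.9$. With coannihilation, $\sigma_{\rm eff}$ is a weighted average over initial states~\cite{GS}. By (iii) we therefore have, to this order,
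\begin{align}
a\le0.1 .
\label{eq:amax}
\end{align}
The yield can thus fall below (\ref{eq:typical}) by at most a factor of about 90. We have not bounded the higher-order corrections, such as $p$-wave terms and Sommerfeld enhancement~\cite{Berger}. To show their possible effect, we also carry $a=0.2$ through the calculation.

\section{Catalyzed BBN of \boldmath{$\Li$} in Closed Form}
\label{sec:CBBN}

We now need the lifetime limit as a function of the yield. We start from the reaction network that was solved numerically in~\cite{PSlimit}. Its rates for recombination~\cite{KT}, photodissociation, and catalysis~\cite{Hamaguchi} are
\begin{align*}
\Gamma_r&=n_{\rm He}\langle\sigma_rv\rangle,\quad
\langle\sigma_rv\rangle=\frac{2^{11}\pi\alpha\sqrt{2\pi}}{3\,\mathrm e^4}\frac{E_b}{m_\alpha^2\sqrt{m_\alpha T}},\\
\Gamma_{\rm ph}&=\langle\sigma_rv\rangle\,(m_\alpha T/2\pi)^{3/2}\,\mathrm e^{-E_b/T},\\
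N_A\langle\sigma_Cv\rangle&=2.37\times10^8\,(1-0.34\,T_9)\,T_9^{-2/3}\,\mathrm e^{-5.33\,T_9^{-1/3}}.
\end{align*}
The last rate is in $\mathrm{cm^3\,s^{-1}\,mol^{-1}}$, with $T_9=T/10^9\,$K. Furthermore, $E_b=337.33\ \keV$ and $m_\alpha=3.73\ \GeV$. We take $t=1.30\ \s\,(\mathrm{MeV}/T)^2$, $g_{*S}=3.91$, a baryon-to-photon ratio of $6.1\times10^{-10}$, a helium mass fraction of $0.245$, and $\mathrm{D/H}=2.5\times10^{-5}$.

The depletion of D and $\He$ is negligible~\cite{PSlimit}. So is the loss of bound states through (\ref{eq:reaction}), whose rate is below $10^{-4}/t$ at the times used below. The bound fraction $P$ of the negative staus and the $\Li$ abundance then obey%
\footnote{As in~\cite{PSlimit}, later destruction of $\Li$ is neglected. Destruction by stau--proton bound states, left open in~\cite{PSscan}, was found to be insignificant in~\cite{PPS}.}
\begin{align}
\dot P&=\Gamma_r(1-P)-\Gamma_{\rm ph}P,\label{eq:P}\\
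\Li/\mathrm H&=(\mathrm{D/H})\,Y_-\int dt\,s\langle\sigma_Cv\rangle\,P\,\mathrm e^{-t/\tau}.
\label{eq:Li}
\end{align}

Since $\Gamma_{\rm ph}\propto T\mathrm e^{-E_b/T}$ and $t\propto T^{-2}$, the optical depth for photodissociation is elementary,
\begin{align*}
\kappa=\int_t^\infty\Gamma_{\rm ph}\,dt'=4.84\times10^{16}\,\mathrm e^{-E_b/T}.
\end{align*}
It equals one at $E_b/T=\epsilon=38.42$, that is, at $T=8.78\ \keV$ and $t_b=1.69\times10^4\ \s$. In terms of $u=t/t_b$,
\begin{align*}
\kappa=\mathrm e^{-\epsilon(\sqrt u-1)},\qquad
\Gamma_rt_b=\gamma\,u^{-5/4},\qquad\gamma=0.48 .
\end{align*}
We solve the linear equation (\ref{eq:P}) and discard all bound states formed before $t_b$. For $u\ge1$ we have $\mathrm e^{-5(u-1)/4}\le u^{-5/4}\le1$ and $\mathrm e^{-\kappa}\ge1-\kappa\ge0$. Therefore
\begin{align}
P(u)\ge\gamma\int_1^udu'\,\mathrm e^{-\frac54(u'-1)-\gamma(u-u')}\,[1-\kappa(u')].
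\label{eq:Pmin}
\end{align}

For $u\ge1$, the catalysis factor $C=t_b\,s\langle\sigma_Cv\rangle$ satisfies
\begin{align*}
C\ge C_b\,u^{-7/6}\,\mathrm e^{-11.41(u^{1/6}-1)},\qquad C_b=4.91\times10^{10}.
\end{align*}
The logarithm of the right-hand side is convex in $u$, so it lies above its tangent at $u=3/2$. This gives
\begin{align}
C\ge0.815\,C_b\,\mathrm e^{-b(u-1)},\qquad b=2.14 .
\label{eq:Cmin}
\end{align}

We insert (\ref{eq:Pmin}) and (\ref{eq:Cmin}) into (\ref{eq:Li}) and integrate over $u>u'$ first. With $z=t_b/\tau$ and $p=z+b+5/4$, the integral in (\ref{eq:Li}) is at least
\begin{align*}
\frac{0.815\,C_b\,\gamma\,\mathrm e^{-z}}{z+b+\gamma}
\left[\frac1p-\int_1^\infty du'\,\kappa(u')\,\mathrm e^{-p(u'-1)}\right].
\end{align*}
In the remaining integral we set $q=\sqrt{u'}-1$. Since $u'-1\ge2q$ and $du'\le2\mathrm e^q\,dq$, it is at most $1/(p+\nu)$, where $\nu=(\epsilon-1)/2=18.7$. The bracket is thus at least $\nu/[p(p+\nu)]$. Rounding conservatively, we arrive at
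\begin{align}
\frac{\Li}{\mathrm H}\ge Y_-F(z),\quad
F(z)=\frac{8.9\times10^6\,\mathrm e^{-z}}{(z+2.7)(z+3.4)(z+22.1)}.
\label{eq:closed}
\end{align}

We impose the same observational limit as~\cite{PSlimit,PSscan}, namely~\cite{Cyburt}
\begin{align}
\Li/\mathrm H\le2\times10^{-11}.
\label{eq:obs}
\end{align}
Because $F$ decreases, any $z_*$ with $Y_-F(z_*)>2\times10^{-11}$ implies $\tau<t_b/z_*$. As a check, $Y_-=3.5\times10^{-14}$ gives $\tau<5.9\times10^3\ \s$, slightly weaker than the numerical result $5\times10^3\ \s$ of~\cite{PSlimit}. Table~\ref{tab:tau} lists the values needed below. Each row also holds for heavier staus, since the lower limits on $Y$ increase with $m$.

\begin{table}
\caption{Lifetime limits from (\ref{eq:closed}) and (\ref{eq:obs}). The lower limits on $Y_-$ follow from (\ref{eq:typical}) in the first row and from (\ref{eq:Ymin}) in the others.}
\label{tab:tau}
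\centering
\begin{tabular}{lcccc}
\hline
 & $m$ [GeV] & $Y_-$ & $z_*$ & $\tau_{\max}$ [s]\\
\hline
typical & 430 & $1.50\times10^{-13}$ & 3.95 & $4.3\times10^3$\\
$a=0.1$ & 430 & $1.69\times10^{-15}$ & 0.80 & $2.12\times10^4$\\
$a=0.1$ & 800 & $3.14\times10^{-15}$ & 1.20 & $1.41\times10^4$\\
$a=0.2$ & 430 & $8.5\times10^{-16}$ & 0.37 & $4.57\times10^4$\\
$a=0.2$ & 600 & $1.18\times10^{-15}$ & 0.57 & $2.97\times10^4$\\
\hline
\end{tabular}
\end{table}

\section{Upper Limits on the Reheating Temperature}
\label{sec:limits}

Let us first use only (\ref{eq:amax}). For $430\ \GeV\le m\le800\ \GeV$, we insert $\tau\le2.12\times10^4\ \s$ into the first entry of (\ref{eq:kin}). For $m\ge800\ \GeV$, we insert $\tau\le1.41\times10^4\ \s$ into the second entry. Both cases give
\begin{align}
\mgr/m^2\le1.73\times10^{-4}\ \GeV^{-1}.
\end{align}
With $f\ge0$ and $K=8.6\times10^{11}\ \GeV^2$, (\ref{eq:master}) yields $\TR\le1.5\times10^8\ \GeV$, which is (\ref{eq:main}). Combining $\tau\le2.12\times10^4\ \s$ with (\ref{eq:lifetime}) and (\ref{eq:ratio}) also gives
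\begin{align}
m_{1/2}\ge0.66\ \TeV\,(\mgr/10\ \GeV)^{2/5}.
\end{align}
This extends the gaugino mass limit of~\cite{PSlimit}, whose coefficient is $0.9\ \TeV$, to small yields.

Now assume (\ref{eq:typical}) in place of (i)--(iii). Then $\tau\le4.3\times10^3\ \s$, and (\ref{eq:lifetime}) and (\ref{eq:f}) give in turn
\begin{align}
m\ge421\,\GeV\Big(\frac{\mgr}{10\,\GeV}\Big)^{\frac25},\quad
f\ge\Big(\frac{\mgr}{365\,\GeV}\Big)^{\frac75}.
\end{align}
Inserting both into (\ref{eq:master}) with $K=8.2\times10^{11}\ \GeV^2$ gives the first line of (\ref{eq:maintypical}). In terms of $\zeta=(\mgr/365\ \GeV)^{7/5}$, that expression is proportional to $\zeta^{1/7}(1-\zeta)$. It peaks at $\zeta=1/8$, or $\mgr=83\ \GeV$, and its value there is the second line of (\ref{eq:maintypical}). For other inputs, this maximum scales as $K\tau_{\max}^{3/7}(Y/m)^{-1/7}$.

\section{Discussion}
\label{sec:discussion}

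The gain from (\ref{eq:main}) is best seen by asking what remains when the stau abundance is left free. There is then no lifetime limit, and only $\mgr<m$ can be used. At fixed $m$, the lower limit on $\Otp$ from (\ref{eq:TP}) and (\ref{eq:ratio}) is proportional to $dx+c/(0.63\,x)$, which is smallest at $x=1$. This gives
\begin{align}
\TR\le1.6\times10^9\ \GeV\,(430\ \GeV/m).
\label{eq:noBBN}
\end{align}
For the lightest allowed staus, (\ref{eq:main}) is ten times stronger. It lies well below the $\TR\gtrsim10^9\ \GeV$ needed for thermal leptogenesis with hierarchical right-handed neutrinos~\cite{DI}. With unified gaugino masses, enhanced annihilation through the light Higgs doublet therefore cannot rescue that mechanism.

For typical yields, (\ref{eq:maintypical}) is stronger than (\ref{eq:old}) at every $\mgr$. The gain is only $6\%$ at $10\ \GeV$, but it is a factor of $1.9$ at $200\ \GeV$ and $4.4$ at $300\ \GeV$. Above $365\ \GeV$, stau decays alone exceed the dark matter density. The lower values of $\TR$ found in~\cite{PSscan,Bailly} are not superseded. They apply to particular planes and include constraints on hadronic energy release, which could only tighten our limits.

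The dependence on the annihilation rate is mild. For $a=0.2$, we split the mass range at $600\ \GeV$ and use the last two rows of Table~\ref{tab:tau}. This gives $\mgr/m^2\le2.21\times10^{-4}\ \GeV^{-1}$ and $\TR\le1.9\times10^8\ \GeV$.

The adopted $\Li$ limit matters more, because stellar depletion may weaken (\ref{eq:obs}). For $a=0.1$, relaxing it to $4\times10^{-11}$ again gives $1.9\times10^8\ \GeV$. Relaxing it to $6\times10^{-11}$ gives $z_*=0.12$ and $3.5\times10^8\ \GeV$. Above about $7\times10^{-11}$, (\ref{eq:closed}) no longer restricts the lifetime of the lightest staus with the smallest yield. The typical case is more robust. Even the generous value $2.7\times10^{-10}$~\cite{Jedamzik} gives $z_*=2.05$ and $\TR\le8.6\times10^7\ \GeV$.

Equation (\ref{eq:TP}) is the strict leading-order result, recently confirmed by Bouzoud, Ghiglieri, and Jackson~\cite{BGJ}. Their other resummation schemes give larger rates, with a spread of a factor of $1.5$ to $3$. We kept (\ref{eq:TP}) because it is conservative and allows a direct comparison with (\ref{eq:old}). A rate larger by some factor lowers all our limits by that factor.

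Let us finally state what we have not shown. If (\ref{eq:funnel}) fails, or if there is strong coannihilation, we have no upper limit on $a$. Our results then say only that $\TR>1.9\times10^8\ \GeV$ requires $a>0.2$, about 200 times the typical value, and that (\ref{eq:noBBN}) still holds. Late entropy production and R-parity violation also lie outside our assumptions.

\section{Conclusion}

We have studied gravitino dark matter with a stau NLSP and unified gaugino masses. Vacuum metastability bounds the stau abundance from below, and a closed-form inequality for catalyzed $\Li$ production turns this into a lifetime limit. The lifetime alone then bounds $\TR$, whatever the stau and gravitino masses. Above the heavy Higgs funnel and without strong coannihilation, the leading-order result is $\TR\le1.5\times10^8\ \GeV$. It covers the regions with large stau--Higgs couplings to which the earlier limit does not apply. For the typical stau abundance, $\TR$ cannot exceed $6.2\times10^7\ \GeV$ at any gravitino mass.

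\end{document}
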